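\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\Rop}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Curvature of closed $\G_2$-structures]{Closed $\mathrm{G}_2$-structures with non-positively curved or locally symmetric metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that, at each point, the whole curvature tensor of a closed $\G_2$-structure is bounded by a universal multiple of the largest sectional curvature. In particular, a closed $\G_2$-structure of non-positive sectional curvature is flat, with no assumption of compactness or completeness. Closed $\G_2$-structures with locally symmetric metric are then classified. Up to scale and local equivalence there is exactly one that is not flat, and it is defined on the product of a round 2-sphere and hyperbolic 5-space.
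\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A $\G_2$-structure on a 7-manifold $M$ is a 3-form $\varphi$ modelled at each point on the form that defines the cross product of $\R^7$. It determines a Riemannian metric $g_\varphi$, and it is called \emph{closed} when $d\varphi=0$. Closed $\G_2$-structures are the starting point for the constructions of compact manifolds with holonomy $\G_2$, and they are the initial data of the Laplacian flow \cite{Bry05,LotWei}. A basic problem is to understand which metrics they induce.

Most of the known restrictions concern the Ricci tensor, and most are global. The scalar curvature of $g_\varphi$ is non-positive, and it vanishes identically only if $\varphi$ is torsion-free \cite{Bry05}. Cleyton and Ivanov \cite{CleyIv07} and Bryant \cite{Bry05} proved that an Einstein closed $\G_2$-structure on a compact manifold is torsion-free. Payne \cite{Payne} extended this to complete manifolds, and showed that $g_\varphi$ cannot have negative Ricci curvature if $M$ is compact. Pindiprolu \cite{Pind} has recently studied the set of closed $\G_2$-structures that induce a fixed metric on a compact manifold. On the local side, Ball \cite{BallCF} classified the closed $\G_2$-structures with conformally flat metric, and deduced that $g_\varphi$ cannot have \emph{constant} negative sectional curvature.

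The first result of this article is that negative sectional curvature is impossible altogether, and that the obstruction is already present at a single point. The following is Theorem \ref{thm:Sec} of \S\ref{sect:Sec}.

\begin{thm*}
There is a universal constant $C>0$ such that the metric of every closed $\G_2$-structure satisfies
\begin{equation*}
|\Riem|(p)\leq C\,K_{\max}(p)
\end{equation*}
at every point $p$, where $K_{\max}(p)$ is the largest sectional curvature at $p$. In particular, a closed $\G_2$-structure with non-positive sectional curvature is flat.
\end{thm*}

Thus a plane of positive curvature passes through every point at which the curvature is not zero. This excludes, even locally, every non-flat non-positively curved metric, and it excludes every conformally compact metric near its boundary. It also shows that a finite-time singularity of the Laplacian flow must create positive sectional curvature at a definite rate (Corollary \ref{cor:Flow}).

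The theorem rules out the symmetric spaces of non-compact type, and the sign of the scalar curvature rules out those of compact type. Products of the two types are not covered by either argument, and exactly one such product does occur. Let $S^2$ denote the unit sphere, and let $H^5$ denote hyperbolic space of curvature $-1/4$. The following is Theorem \ref{thm:Class} of \S\ref{sect:Sym}.

\begin{thm*}
A closed $\G_2$-structure with locally symmetric metric is either flat or, after a constant rescaling, locally equivalent to the closed $\G_2$-structure on $S^2\times H^5$ given in \S\ref{ssect:Egs}.
\end{thm*}

Together with Ball's theorem, this gives the full list of closed $\G_2$-structures with parallel Weyl tensor (Corollary \ref{cor:Weyl}). The structure on $S^2\times H^5$ is complete, unlike the non-flat conformally flat ones. It belongs to a family of complete examples with parallel Ricci tensor, so in Payne's theorem the Einstein condition cannot be weakened to $\nabla\Ric=0$.

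The analogous question for almost K\"ahler structures is surveyed in \cite{ApDr}. There the space $S^2\times H^5$ has a counterpart in $\R\times H^3$, on which Oguro and Sekigawa \cite{OgSe} found a strictly almost K\"ahler structure.

Both proofs start from a formula which expresses the square of the torsion tensor $T$ as a linear function of the curvature. It is obtained by eliminating the derivative of the torsion between Bryant's formula for the Ricci tensor \cite{Bry05} and the formula of Cleyton and Ivanov for the $*$-Ricci tensor \cite{CleyIv08}. For the first theorem, this formula is rewritten as an average of sectional curvatures and evaluated on the kernel of $T$, which is non-trivial because the dimension is odd. For the second, it is differentiated once. The resulting equation splits into small linear systems indexed by triples of eigenvectors of $T$, and these can be solved without using the list of symmetric spaces.

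These results do not settle Bryant's question \cite{Bry05} of whether an incomplete closed $\G_2$-structure with non-zero torsion can be Einstein.

\subsection{Organisation}

Section \ref{sect:G2} fixes notation and records the linear algebra that is needed. Section \ref{sect:Struct} gives the structure equations and the formula for the square of the torsion. The sectional curvature estimate is proved in Section \ref{sect:Sec}. Section \ref{sect:Sym} treats locally symmetric metrics: the equations are analysed in \S\ref{ssect:Diff}, examples are given in \S\ref{ssect:Egs}, and the classification is completed in \S\ref{ssect:Class}.

\section{The group $\G_2$}\label{sect:G2}

The facts in this section are standard, and the sign conventions are those of \cite{Bry05}.

\subsection{Definition and basic properties}

Let $e_1,\dots,e_7$ be the standard orthonormal basis of $V=\R^7$. Vectors and covectors are identified using the metric, and the forms $e^{ij}$ with $i<j$ are orthonormal. The group $\G_2\subset\mathrm{SO}(7)$ is the stabiliser of the 3-form $\varphi$ below, whose Hodge dual is $\psi$:
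\begin{align*}
\varphi&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
\psi&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\end{align*}
This group acts transitively on orthonormal pairs of vectors.

The cross product is defined by $\langle X\times Y,Z\rangle=\varphi(X,Y,Z)$. Define $\pi:\Lambda^2V\to V$ by $\pi(X\wedge Y)=X\times Y$. The kernel of $\pi$ is $\mathfrak g_2$, and its adjoint is the map
\begin{equation*}
v\mapsto\omega_v=\iota_v\varphi.
\end{equation*}
If $v$ is a unit vector, then $x\mapsto v\times x$ is an orthogonal complex structure on $v^\perp$ with K\"ahler form $\omega_v$. In particular $\langle\omega_v,\omega_w\rangle=3\langle v,w\rangle$. The identity $\langle X\times Y,Z\times W\rangle=\langle X\wedge Y,Z\wedge W\rangle+\psi(X,Y,Z,W)$ gives
\begin{equation}\label{eq:psi}
\langle\beta,\psi(Z,W,\cdot,\cdot)\rangle=\langle\pi\beta,Z\times W\rangle-\beta(Z,W),\qquad\beta\in\Lambda^2V.
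\end{equation}

Let $\Lambda^2V$ act on forms by $(X\wedge Y)\cdot\alpha=X\wedge\iota_Y\alpha-Y\wedge\iota_X\alpha$. Then
\begin{equation}\label{eq:action}
\beta\cdot\varphi=\iota_{\pi\beta}\psi,\qquad\beta\cdot\psi=-\pi\beta\wedge\varphi.
\end{equation}
By linearity and equivariance it is enough to check this for $\beta=e_2\wedge e_3$. For a symmetric endomorphism $S$, write
\begin{equation*}
(S\diamond\varphi)(X,Y,Z)=\varphi(SX,Y,Z)+\varphi(X,SY,Z)+\varphi(X,Y,SZ).
\end{equation*}
If $v$ is a unit vector, then
\begin{equation}\label{eq:diamond}
\langle\iota_v(S\diamond\varphi),\omega_v\rangle=3S(v,v)+\tr_{v^\perp}S=2S(v,v)+\tr S.
\end{equation}

\subsection{The adjoint representation}\label{ssect:Adj}

An element $T\in\mathfrak g_2$ is a skew endomorphism with $\varphi(Tv,X,Y)=-\varphi(v,TX,Y)-\varphi(v,X,TY)$. Equivalently, it is a derivation of the cross product. Put $Q=-T^2$. Applying this relation twice gives
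\begin{equation}\label{eq:TT}
\varphi(v,TX,TY)=\tfrac12(Q\diamond\varphi)(v,X,Y)-\varphi(Qv,X,Y).
\end{equation}

Put $e=e_1$ and $J=e\times{}$, and let $P_j$ be the plane spanned by $e_{2j}$ and $e_{2j+1}$, for $j=1,2,3$. By the maximal torus theorem, every $T\in\mathfrak g_2$ is conjugate under $\G_2$ to one of the form
\begin{equation}\label{eq:normal}
Te=0,\qquad T=t_jJ\ \text{ on }P_j,\qquad t_1+t_2+t_3=0.
\end{equation}
The subgroup $\SU(3)$ fixing $e$ permutes the $t_j$ arbitrarily. If two of the $t_j$ agree, the copy of $\SU(2)$ acting on the sum of the two planes commutes with $T$. The element of $\G_2$ that reverses $e_1,e_3,e_5,e_7$ changes the signs of all the $t_j$.

All tensors will be extended complex linearly. The vectors $z_j=e_{2j}-ie_{2j+1}$ satisfy $Jz_j=iz_j$ and $Tz_j=it_jz_j$. Up to the order of the arguments, the only non-zero components of $\varphi$ in the basis $e,z_j,\bar z_j$ are
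\begin{equation}\label{eq:comps}
\varphi(e,z_j,\bar z_j),\qquad\varphi(z_1,z_2,z_3),\qquad\varphi(\bar z_1,\bar z_2,\bar z_3).
\end{equation}

A non-zero $T$ has rank 6 or rank 4. In the first case no $t_j$ vanishes, $\ker T=\R e$, and $t_j^2=t_k^2$ only if $t_j=t_k$. In the second case one may take $t_1=0$. Then $\ker T$ is spanned by $e_1,e_2,e_3$, the endomorphism $Q$ is scalar on $\im T$, and the cross products of pairs of vectors in $\im T$ span $\ker T$. In both cases the following statements hold.
\begin{itemize}
\item[(a)] The complexification of $\ker T$ is spanned by the products $w\times w'$ of eigenvectors of $T$ with opposite non-zero eigenvalues.
\item[(b)] If $0\neq h\in\ker T$, then $h\times{}$ maps $\im T$ isomorphically to itself.
\end{itemize}
For (a) in rank 4, note that two eigenvectors with the same non-zero eigenvalue $\lambda$ have zero cross product, since $2\lambda$ is not an eigenvalue.

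\section{Structure equations for closed $\G_2$-structures}\label{sect:Struct}

From now on $\varphi$ is a smooth closed $\G_2$-structure on a connected 7-manifold $M$, and $\psi$ is its Hodge dual. Let $\nabla$ be the Levi-Civita connection of $g_\varphi$. The curvature operator $\Rop$ is normalised to be the identity on the unit sphere, and $R(X,Y,Z,W)=\langle\Rop(X\wedge Y),Z\wedge W\rangle$.

\subsection{The first structure equation}

The \emph{torsion tensor} is the endomorphism $T$ defined by the first of the equations
\begin{equation}\label{eq:first}
\nabla_X\varphi=\iota_{TX}\psi,\qquad\nabla_X\psi=-TX\wedge\varphi.
\end{equation}
The second follows from the first by \eqref{eq:action}. The condition $d\varphi=0$ is equivalent to $T\in\mathfrak g_2$ at each point. Put
\begin{equation*}
t(X,Y)=\langle TX,Y\rangle,\qquad Q=-T^2,\qquad\sigma=\tr Q=2(t_1^2+t_2^2+t_3^2).
\end{equation*}
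The usual torsion 2-form, defined by $d\psi=\tau\wedge\varphi$, is $\tau=-2t$. In this notation, Bryant's formulas for the scalar and Ricci curvatures (\cite{Bry05}, see also \cite{LotWei}) are
\begin{equation}\label{eq:Bryant}
\Scal=-\sigma,\qquad dt=S\diamond\varphi,\qquad\text{where}\quad S=\tfrac12\Ric+\tfrac16\sigma\,\Id-Q.
\end{equation}
Note that $\tr S=-\sigma/3$.

\subsection{The second structure equation}

Differentiating \eqref{eq:first} and skew-symmetrising gives
\begin{equation*}
\Rop(X\wedge Y)\cdot\varphi=\iota_{(\nabla_XT)Y-(\nabla_YT)X}\psi+(TX\wedge TY)\cdot\varphi.
\end{equation*}
By \eqref{eq:action}, this is the identity of Karigiannis \cite{Kar}
\begin{equation*}
\pi\Rop(X\wedge Y)=(\nabla_XT)Y-(\nabla_YT)X+TX\times TY.
\end{equation*}
Take the inner product with a vector $v$. Since $dt$ is the cyclic sum of $\nabla t$, the result is
\begin{equation}\label{eq:second}
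(\Rop\omega_v)(X,Y)=(S\diamond\varphi)(v,X,Y)-(\nabla_vt)(X,Y)+\varphi(v,TX,TY).
\end{equation}

\begin{lem}\label{lem:Unique}
Let two closed $\G_2$-structures on a connected manifold induce the same metric. If the two 3-forms agree at one point, and so do their torsion tensors, then the structures are equal.
\end{lem}

\begin{proof}
Equations \eqref{eq:first} and \eqref{eq:second} express $\nabla\varphi$ and $\nabla T$ as smooth functions of $\varphi$, $T$ and the curvature of the given metric. So along any curve the two pairs $(\varphi,T)$ solve the same ordinary differential equation.
\end{proof}

\subsection{The square of the torsion}

The next formula is equivalent to the formula for the $*$-Ricci tensor in \cite{CleyIv08}, given \eqref{eq:Bryant}. The short proof is included because the exact coefficients matter.

\begin{prop}\label{prop:Square}
For every tangent vector $v$,
\begin{equation}\label{eq:square}
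\langle\Rop\omega_v,\omega_v\rangle=\Ric(v,v)+\tfrac12\sigma|v|^2-3|Tv|^2.
\end{equation}
Equivalently, $\pi\Rop\omega_v=\left(\Ric+\tfrac12\sigma\,\Id-3Q\right)v$.
\end{prop}

\begin{proof}
Let $|v|=1$, and take the inner product of the 2-form \eqref{eq:second} with $\omega_v$. By \eqref{eq:diamond}, the first term contributes
\begin{equation*}
2S(v,v)+\tr S=\Ric(v,v)-2|Tv|^2.
\end{equation*}
Differentiating $\pi t=0$ and using \eqref{eq:psi} shows that the second term contributes
\begin{equation*}
-\langle\nabla_vt,\omega_v\rangle=\langle t,\psi(Tv,v,\cdot,\cdot)\rangle=-t(Tv,v)=|Tv|^2.
\end{equation*}
By \eqref{eq:TT} and \eqref{eq:diamond}, the third term contributes $\tfrac12\sigma-2|Tv|^2$. The sum of these is \eqref{eq:square}. The second form follows by polarisation, because $\Rop$ is symmetric.
\end{proof}

\section{Closed $\G_2$-structures with non-positive curvature}\label{sect:Sec}

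\subsection{An averaging formula}

For a unit vector $v$, let $K(v)$ be the average sectional curvature of all the 2-planes in $v^\perp$. Let $K^{\mathrm{hol}}(v)$ be the average sectional curvature of the planes spanned by $x$ and $v\times x$, as $x$ ranges over the unit sphere of $v^\perp$.

\begin{prop}\label{prop:Avg}
For every unit vector $v$,
\begin{equation}\label{eq:avg}
8K^{\mathrm{hol}}(v)+10K(v)=-3|Tv|^2.
\end{equation}
\end{prop}

\begin{proof}
The computation of $K^{\mathrm{hol}}$ is the classical averaging argument of Berger. Let $f_1,\dots,f_6$ be an orthonormal basis of $v^\perp$, let $I=v\times{}$, and put
\begin{equation*}
s=\sum_{a,b}R(f_a,f_b,f_a,f_b)=30K(v).
\end{equation*}
The average of $x_ax_bx_cx_d$ over the unit sphere in $\R^6$ is $\tfrac1{48}(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$. Therefore
\begin{equation*}
48K^{\mathrm{hol}}(v)=\sum_{a,b}\bigl(R(f_a,If_a,f_b,If_b)+R(f_a,If_b,f_a,If_b)+R(f_a,If_b,f_b,If_a)\bigr).
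\end{equation*}
The first of the three sums is $4\langle\Rop\omega_v,\omega_v\rangle$ and the second is $s$. The first Bianchi identity gives
\begin{equation*}
R(f_a,If_a,f_b,If_b)=R(f_a,f_b,If_a,If_b)+R(f_a,If_b,f_b,If_a).
\end{equation*}
The two terms on the right have the same sum, as is seen by replacing the basis $f_b$ with $If_b$. Hence the third sum is $2\langle\Rop\omega_v,\omega_v\rangle$, and
\begin{equation*}
8K^{\mathrm{hol}}(v)+10K(v)=\langle\Rop\omega_v,\omega_v\rangle+\tfrac12s.
\end{equation*}
Since $s=\Scal-2\Ric(v,v)=-\sigma-2\Ric(v,v)$, the result follows from \eqref{eq:square}.
\end{proof}

\subsection{The curvature estimate}

\begin{thm}\label{thm:Sec}
There is a universal constant $C>0$ such that the metric of every closed $\G_2$-structure satisfies $|\Riem|(p)\leq C\,K_{\max}(p)$ at every point $p$. In particular, a closed $\G_2$-structure with non-positive sectional curvature is locally equivalent to the standard one on $\R^7$.
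\end{thm}

\begin{proof}
Let $\mathcal C$ be the set of pairs $(R,T)$, consisting of an algebraic curvature tensor on $V$ and an element of $\mathfrak g_2$, which satisfy $\Scal=-\sigma$ and \eqref{eq:square}. The proof of Proposition \ref{prop:Avg} used only these two equations, so \eqref{eq:avg} holds on $\mathcal C$. The main point is the following claim: if $(R,T)\in\mathcal C$ and $R$ has non-positive sectional curvature, then $R=0$.

Put $T$ in the form \eqref{eq:normal} and take $v=e$ in \eqref{eq:avg}. The right side vanishes and both terms on the left are non-positive, so $K(e)=0$. Thus every plane in $e^\perp$ is flat, and $R$ vanishes when all four of its arguments lie in $e^\perp$.

For $x,y\in e^\perp$, the function $\varepsilon\mapsto R(x,y+\varepsilon e,x,y+\varepsilon e)$ has a maximum at $\varepsilon=0$. This gives $R(x,y,x,e)=0$. So $R(x,y,z,e)$ is totally skew in $x,y,z\in e^\perp$, and it vanishes by the first Bianchi identity. It follows that $\Rop$ vanishes on $\Lambda^2(e^\perp)$.

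Put $E(x,y)=R(e,x,e,y)$, and let $v$ be a unit vector in $e^\perp$. Then $\Ric(v,v)=E(v,v)$. The component of $\omega_v$ orthogonal to $\Lambda^2(e^\perp)$ is $-e\wedge Jv$, so \eqref{eq:square} becomes
\begin{equation*}
E(Jv,Jv)=E(v,v)+\tfrac12\sigma-3|Tv|^2.
\end{equation*}
Add to this the same equation for $Jv$. Since $T$ commutes with $J$, the result is $|Tv|^2=\sigma/6$ for every unit $v\in e^\perp$. Thus $t_1^2=t_2^2=t_3^2$. Three real numbers of equal absolute value have zero sum only if they all vanish, so $T=0$. Then $\Scal=0$. Since the sectional curvatures are non-positive they are all zero, and the claim is proved.

The set $\mathcal C$ is closed, and it is invariant under $(R,T)\mapsto(c^2R,cT)$. Since $\sigma=-\Scal$, the subset on which $|R|=1$ is compact. By the claim, the continuous function $K_{\max}$ is positive on this subset, so it has a positive minimum there. This proves the estimate.

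If $K_{\max}\leq0$ on $M$, then $g_\varphi$ is flat and $T=0$. So $\varphi$ has constant coefficients in flat coordinates.
\end{proof}

\begin{cor}\label{cor:Flow}
Let $\varphi(u)$ be a solution of the Laplacian flow of closed $\G_2$-structures on a compact manifold, with finite maximal existence time $u_0$. Then there is a constant $c>0$ such that
\begin{equation*}
\max_{M}K_{\max}(\cdot,u)\geq\frac{c}{u_0-u}.
\end{equation*}
\end{cor}

\begin{proof}
Lotay and Wei \cite{LotWei} proved a lower bound of this form for the maximum over $M$ of $(|\nabla T|^2+|\Riem|^2)^{1/2}$. By \eqref{eq:Bryant} and \eqref{eq:second}, $|\nabla T|$ is bounded by a universal multiple of $|\Riem|$. Now apply Theorem \ref{thm:Sec}.
\end{proof}

\section{Closed $\G_2$-structures with locally symmetric metric}\label{sect:Sym}

\subsection{The differential analysis}\label{ssect:Diff}

Suppose that $\nabla\Rop=0$. Then $\Ric$ is parallel and $\sigma$ is constant. Throughout \S\ref{ssect:Diff} it is assumed that $\sigma>0$.

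\begin{prop}\label{prop:Diff}
For all tangent vectors $X$ and $v$,
\begin{equation}\label{eq:diff}
3(\nabla_Xt)(v,Tv)+(\nabla_vt)(TX,v)+2\varphi(TX,v,Sv)=0.
\end{equation}
\end{prop}

\begin{proof}
Extend $v$ so that $\nabla v=0$ at the point in question, and differentiate \eqref{eq:square} along $X$. Since $\nabla_X\omega_v=\psi(TX,v,\cdot,\cdot)$, equation \eqref{eq:psi} gives
\begin{equation*}
-3(\nabla_Xt)(v,Tv)=\varphi(TX,v,\pi\Rop\omega_v)-(\Rop\omega_v)(TX,v).
\end{equation*}
By Proposition \ref{prop:Square}, the first term on the right is $\varphi(TX,v,(\Ric-3Q)v)$. By \eqref{eq:second} and \eqref{eq:TT},
\begin{equation*}
(\Rop\omega_v)(TX,v)=-(\nabla_vt)(TX,v)-\varphi(TX,v,Qv).
\end{equation*}
The result follows because $\Ric-2Q$ differs from $2S$ by a multiple of the identity.
\end{proof}

\subsubsection{Triples of eigenvectors}

Let $(x_1,x_2,x_3)$ be a triple of complex eigenvectors of $T$ at a point, with eigenvalues $\lambda_1,\lambda_2,\lambda_3$. The vectors need not be distinct. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, put
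\begin{equation*}
A_i=(\nabla_{x_i}t)(x_j,x_k),\qquad s_i=\varphi(Sx_i,x_j,x_k),\qquad\Lambda=\lambda_1+\lambda_2+\lambda_3.
\end{equation*}

\begin{lem}\label{lem:Triple}
If the $\lambda_i$ are not all equal, then there is a complex number $m$ such that, for each cyclic $(i,j,k)$,
\begin{gather}
A_i=s_i+m(3\lambda_i-\Lambda),\label{eq:tripleA}\\
(\lambda_k-\lambda_j)\bigl(s_i+m(4\lambda_i-\Lambda)\bigr)+\lambda_i(s_k-s_j)=0.\label{eq:triple}
\end{gather}
\end{lem}

\begin{proof}
Polarise \eqref{eq:diff} in $v$. Evaluating it with $X=x_i$ on the pair $x_j,x_k$ gives
\begin{equation}\label{eq:polar}
3(\lambda_k-\lambda_j)A_i+\lambda_i(A_k-A_j)+2\lambda_i(s_k-s_j)=0.
\end{equation}
The sum of these three equations is $2\sum(\lambda_k-\lambda_j)(A_i-s_i)=0$. This says that the vector $(A_i-s_i)$ is a linear combination of the independent vectors $(1,1,1)$ and $(\lambda_i)$. The equation $dt=S\diamond\varphi$ says that its entries have zero sum. This proves \eqref{eq:tripleA}, and substitution into \eqref{eq:polar} gives \eqref{eq:triple}.
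\end{proof}

\begin{lem}\label{lem:Kernel}
The endomorphism $S$ vanishes on $\ker T$. Consequently $\ker T$ is contained in the parallel distribution
\begin{equation*}
D=\ker\left(\Ric+\tfrac13\sigma\,\Id\right).
\end{equation*}
\end{lem}

\begin{proof}
Let $0\neq h\in\ker T$. First take a triple $(h,w,w')$ with eigenvalues $(0,\lambda,-\lambda)$, where $\lambda\neq0$. Equation \eqref{eq:triple} for $i=1$ gives $\langle Sh,w\times w'\rangle=0$. By statement (a) of \S\ref{ssect:Adj}, $Sh$ lies in $\im T$.

Next take a triple $(h,h,w)$ with eigenvalues $(0,0,\lambda)$. Equation \eqref{eq:triple} for $i=1,2$ gives
\begin{equation}\label{eq:hhw}
s_1=m\lambda=s_2.
\end{equation}
But $s_2=-s_1$ by definition, so $\varphi(Sh,h,w)=0$. This holds for all $w\in\im T$, and statement (b) gives $Sh=0$. The last assertion follows from the definition of $S$, since $Qh=0$.
\end{proof}

\subsubsection{Torsion of rank four}

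\begin{lem}\label{lem:Rank4}
There is no non-empty open set on which $T$ has rank 4.
\end{lem}

\begin{proof}
On such a set, $Q$ is $\sigma/4$ times the orthogonal projection onto $\im T$. Let $w\in D^\perp$ be a non-zero eigenvector of $\Ric$. Then $w\in\im T$ by Lemma \ref{lem:Kernel}, so $Sw=\mu w$ for some real number $\mu$.

Setting $X=v$ in \eqref{eq:diff} gives $(\nabla_vt)(v,Tv)=\varphi(v,Tv,Sv)$. Put $v=w+\varepsilon h$, where $h$ is a local section of $\ker T$. Since $Th=Sh=0$, the terms linear in $\varepsilon$ give
\begin{equation*}
(\nabla_ht)(w,Tw)+(\nabla_wt)(h,Tw)=\mu\,\varphi(h,Tw,w).
\end{equation*}
The first term is $\tfrac12(\nabla_hQ)(w,w)$. It vanishes because $Q$ is a constant multiple of an orthogonal projection whose image contains $w$. The second term is
\begin{equation*}
-\langle T\nabla_wh,Tw\rangle=-\tfrac14\sigma\langle\nabla_wh,w\rangle.
\end{equation*}
It vanishes because $h$ is a section of the parallel distribution $D$. Now $Tw\times w$ is a non-zero element of $\ker T$, and $h$ is arbitrary, so $\mu=0$.

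Therefore $\Ric=\sigma/6$ on $D^\perp$. If $n=\dim D^\perp$, taking the trace of $\Ric$ gives
\begin{equation*}
-\sigma=-\tfrac13(7-n)\sigma+\tfrac16n\sigma.
\end{equation*}
So $n=8/3$, which is impossible.
\end{proof}

\subsubsection{Torsion of rank six}

By Lemma \ref{lem:Rank4}, $T$ has rank 6 on a dense open set. On this set let $e$ be a local unit vector field spanning $\ker T$, and at each point use the notation of \S\ref{ssect:Adj}.

\begin{lem}\label{lem:Rank6}
At each point of this set, the frame in \eqref{eq:normal} may be chosen so that $S$ acts on each plane $P_j$ as a scalar $\mu_j$. For such a frame,
\begin{equation}\label{eq:nablae}
\nabla_ee=0,\qquad\nabla_ye=\frac{\mu_j}{t_j}\,y\quad\text{for }y\in P_j.
\end{equation}
\end{lem}

\begin{proof}
Let $y$ and $y'$ be chosen from the vectors $z_j,\bar z_j$. Write $Ty=ay$, $Ty'=by'$, $Jy=i\epsilon y$ and $Jy'=i\epsilon'y'$, where $a,b\neq0$ and $\epsilon,\epsilon'=\pm1$. For the triple $(e,y,y')$, Lemma \ref{lem:Kernel} gives $s_1=0$, while
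\begin{equation*}
s_2=\langle JSy,y'\rangle=-i\epsilon'S(y,y'),\qquad s_3=\langle Jy,Sy'\rangle=i\epsilon S(y,y').
\end{equation*}
The three equations \eqref{eq:triple} are
\begin{equation}\label{eq:eyy}
\begin{gathered}
m(a^2-b^2)=0,\\
bs_2+as_3+mb(3a-b)=0,\qquad bs_2+as_3+ma(3b-a)=0.
\end{gathered}
\end{equation}
If $a^2\neq b^2$, they give $m=0$ and $(\epsilon a-\epsilon'b)S(y,y')=0$, so $S(y,y')=0$. Thus $S$ preserves the eigenspaces of $Q$.

Now take the triple $(z_1,\bar z_2,\bar z_3)$, for which $\lambda_1=\lambda_2+\lambda_3$. By \eqref{eq:comps}, $s_2=s_3=0$ and $s_1$ is a non-zero multiple of $S(z_1,z_1)$. Equation \eqref{eq:triple} for $i=2,3$ gives
\begin{equation*}
\lambda_2\bigl(s_1+2m(\lambda_2-\lambda_3)\bigr)=0,\qquad\lambda_3\bigl(s_1-2m(\lambda_2-\lambda_3)\bigr)=0.
\end{equation*}
Hence $S(z_1,z_1)=0$. Up to scale, any eigenvector $z$ of $T$ with $Jz=iz$ can be taken as $z_1$, after a change of frame in $\SU(3)$. It follows that $S$ commutes with $J$ on each eigenspace of $Q$ in $e^\perp$. On such an eigenspace $T$ is a multiple of $J$. So $S$ and $T$ can be diagonalised simultaneously by an element of $\SU(3)$, which proves the first assertion.

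Return to the triple $(e,y,y')$, now in a frame of this kind. If $y'\neq\bar y$, then $s_2=s_3=0$. If $y'=\bar y$, then $s_2=s_3$ and $b=-a$. In both cases $bs_2+as_3=0$, so \eqref{eq:eyy} gives $m(3a-b)=m(3b-a)=0$, and hence $m=0$. By \eqref{eq:tripleA}, $A_2=s_2$. Differentiating $Te=0$ shows that $A_2=\langle T\nabla_ye,y'\rangle$. Therefore $T\nabla_ye=JSy$, which is the second equation in \eqref{eq:nablae}.

Finally, for the triple $(e,e,y)$, equation \eqref{eq:hhw} and $Se=0$ give $m=0$. Then $\langle T\nabla_ee,y\rangle=A_2=0$, so $\nabla_ee=0$.
\end{proof}

\begin{prop}\label{prop:Split}
Rescale $\varphi$ so that $\sigma=3$. Then $g_\varphi$ is locally isometric to $S^2\times H^5$. At every point there is a $\G_2$-frame in which $T$ has the form \eqref{eq:normal} with
\begin{equation}\label{eq:values}
(t_1,t_2,t_3)=\left(1,-\tfrac12,-\tfrac12\right),
\end{equation}
and in any such frame $P_1$ is the tangent plane to the factor $S^2$.
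\end{prop}

\begin{proof}
Work first at a point where $T$ has rank 6, in the frame given by Lemma \ref{lem:Rank6}. The vector field $e$ is a section of the parallel distribution $D$. So if $\mu_j\neq0$, equation \eqref{eq:nablae} shows that $P_j\subset D$. The definition of $S$ then gives $\mu_j=-t_j^2$. Let $\mathcal I=\{j\mid\mu_j\neq0\}$. The equation $\tr S=-\sigma/3$ becomes
\begin{equation}\label{eq:third}
\sum_{j\in\mathcal I}t_j^2=\tfrac13\left(t_1^2+t_2^2+t_3^2\right),
\end{equation}
so $\mathcal I$ has one element or two.

Suppose that $\mathcal I=\{1\}$. The triple $(z_1,z_2,z_3)$ has $\Lambda=0$, $s_1\neq0$ and $s_2=s_3=0$. Equation \eqref{eq:triple} for $i=2,3$ gives
\begin{equation*}
s_1=4m(\lambda_3-\lambda_1)=4m(\lambda_2-\lambda_1).
\end{equation*}
Therefore $t_2=t_3=-t_1/2$, which contradicts \eqref{eq:third}.

So one may take $\mathcal I=\{2,3\}$. Then \eqref{eq:third} reads $(t_2+t_3)^2=2(t_2^2+t_3^2)$, and $t_2=t_3$. After replacing $e$ by $-e$ if necessary, this gives \eqref{eq:values}. It follows that $\Ric=1$ on $P_1$ and $\Ric=-1$ on $D=P_1^\perp$, and that
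\begin{equation}\label{eq:horo}
\nabla_Xe=\tfrac12\left(X-\langle X,e\rangle e\right)\ \text{ for }X\in D,\qquad\nabla_Xe=0\ \text{ for }X\in P_1.
\end{equation}
The eigenvalues of $T$ are thus constant on a dense set. So $T$ has rank 6 everywhere, and these conclusions hold on all of $M$.

By the local de Rham theorem, $M$ is locally the product of a surface of curvature 1, tangent to $P_1$, and a locally symmetric 5-manifold $N$, tangent to $D$. On $N$, consider the parallel tensor
\begin{equation*}
B(X,Y)Z=\nabla^2_{X,Y}Z-\nabla^2_{Y,X}Z+\tfrac14\left(\langle Y,Z\rangle X-\langle X,Z\rangle Y\right).
\end{equation*}
Differentiating \eqref{eq:horo} gives $B(X,Y)e=0$. The common kernel of the endomorphisms $B(X,Y)$ is a parallel distribution. It contains $e$, and hence every $\nabla_Xe$, so by \eqref{eq:horo} it is all of $TN$. Thus $N$ has constant curvature $-1/4$.
\end{proof}

\subsection{Examples}\label{ssect:Egs}

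\subsubsection{An example on $S^2\times H^5$}

Let $y^1,y^2,y^3$ be coordinates on $\R^3$ and let $x^4,\dots,x^7$ be coordinates on $\R^4$. Put
\begin{equation*}
\varpi_1=dx^{45}+dx^{67},\qquad\varpi_2=dx^{46}-dx^{57},\qquad\varpi_3=-dx^{47}-dx^{56}.
\end{equation*}
On $(\R^3\setminus\{0\})\times\R^4$, the 3-form
\begin{equation}\label{eq:model}
\varphi_1=|y|^{-3}\,dy^{123}+\sum_{j=1}^3dy^j\wedge\varpi_j
\end{equation}
is visibly closed. It is a $\G_2$-structure, because it takes the standard form in the coframe $e^j=|y|^{-1}dy^j$, $e^a=|y|^{1/2}dx^a$. With $r=\log|y|$, its metric is
\begin{equation*}
\frac{|dy|^2}{|y|^2}+|y|\,|dx|^2=g_{S^2}+\left(dr^2+\exp(r)\,|dx|^2\right).
\end{equation*}
The term in parentheses is the metric of $H^5$ in horospherical coordinates. So $\varphi_1$ is defined on the whole of $S^2\times H^5$ and induces the symmetric metric. This metric has scalar curvature $-3$. It is not conformally flat, since the curvatures of the two factors are not opposite.

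The form \eqref{eq:model} is semi-flat in the sense of Baraglia \cite{Bar}, and a closely related ansatz over twistor spaces is used in \cite{BallQuad}. What is claimed here is not the ansatz, but the fact that this choice of coefficient gives a symmetric metric.

\subsubsection{Examples with parallel Ricci tensor}

In \eqref{eq:model}, replace $\R^4$ by any hyperk\"ahler 4-manifold $X$, with its triple of K\"ahler forms $\varpi_j$. The result is again a closed $\G_2$-structure, with metric $g_{S^2}+dr^2+\exp(r)\,g_X$. Since $X$ is Ricci-flat, the warped product factor is Einstein with constant $-1$. So the metric has parallel Ricci tensor and the torsion is nowhere zero. The metric is complete whenever $X$ is.

\subsection{The classification theorem}\label{ssect:Class}

\begin{thm}\label{thm:Class}
Let $\varphi$ be a closed $\G_2$-structure on a connected manifold $M$, and suppose that $g_\varphi$ is locally symmetric. Then, after a constant rescaling, $\varphi$ is locally equivalent either to the standard $\G_2$-structure on $\R^7$ or to the structure $\varphi_1$ on $S^2\times H^5$. If $M$ is complete and simply connected, the equivalence is global.
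\end{thm}

\begin{proof}
If $\sigma=0$, then $\varphi$ is parallel and $g_\varphi$ is Ricci-flat. A Ricci-flat locally symmetric space is flat, so this is the first case.

Otherwise rescale so that $\sigma=3$. Choose points $p\in M$ and $q\in S^2\times H^5$. Apply Proposition \ref{prop:Split} to both $\varphi$ and $\varphi_1$ to obtain $\G_2$-frames at $p$ and $q$ satisfying \eqref{eq:values}. The linear isometry that matches these frames identifies the 3-forms, the torsion tensors and the de Rham splittings. Hence it also identifies the curvature tensors.

Both metrics are locally symmetric, so this linear map is the differential of an isometry $F$ from a connected neighbourhood of $p$ to a neighbourhood of $q$. If $M$ is complete and simply connected, $F$ extends to a global isometry. By Lemma \ref{lem:Unique}, $F^*\varphi_1=\varphi$.
\end{proof}

\begin{remark}
The proof also determines all the closed $\G_2$-structures that induce the metric of $S^2\times H^5$. Every positive 3-form compatible with the metric at one point extends to exactly two of them. Indeed, $\G_2$ is transitive on 2-planes, so for each such 3-form Proposition \ref{prop:Split} allows exactly two torsion tensors, which differ by a sign. Both are realised by pulling back $\varphi_1$ by an isometry.
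\end{remark}

\begin{cor}\label{cor:Volume}
If a complete locally symmetric metric of finite volume is induced by a closed $\G_2$-structure, then it is flat.
\end{cor}

\begin{proof}
Otherwise, rescale so that $\sigma=3$. The sign of $e$ is fixed by \eqref{eq:values}, so $e$ is a globally defined unit vector field. By \eqref{eq:horo} it has divergence 2. Its time-one flow is then a diffeomorphism of $M$ that multiplies the volume by $\exp(2)$, which is impossible.
\end{proof}

\begin{cor}\label{cor:Weyl}
Up to constant rescaling, a closed $\G_2$-structure with parallel Weyl tensor is locally equivalent to one of four examples: the three conformally flat examples of \cite{BallCF}, one of which is flat, and $\varphi_1$. If its metric is complete, then its universal cover is the flat $\R^7$ or $(S^2\times H^5,\varphi_1)$.
\end{cor}

\begin{proof}
A connected Riemannian manifold of dimension at least 4 with parallel Weyl tensor is conformally flat or locally symmetric \cite{DerRot}. In the second case Theorem \ref{thm:Class} applies. In the first case, Ball \cite{BallCF} proved that there are three local models up to scale, and that only the flat one occurs if the metric is complete.
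\end{proof}

\end{document}
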